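\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PB}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Pw}{\mathsf{P}}
\newcommand{\Qw}{\mathsf{Q}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Favourite sites in random environment]{The number of different favourite sites of a one dimensional random walk in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the growth of the number $N_n$ of different sites which have been a most visited site by time $n$, for the nearest-neighbor walk on $\Z$ in an i.i.d., uniformly elliptic environment with local drifts of both signs. This is the random environment form of a question of Erd\H{o}s and R\'ev\'esz.

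For Sinai's walk, we show that $N_n/\log\log n$ converges almost surely, and we identify the limit in terms of the infinite valley. The limit is $4/3$ whenever the law of the environment has no atoms, and $16/3$ when the environment takes two values $p$ and $1-p$. For a transient walk with Kesten--Kozlov--Spitzer exponent $\kappa$, we show that $N_n$ is almost surely of order $\log n$, and that $N_n/\log n\to\min\{\kappa,1\}$ when there are no atoms.
\end{abstract}

\maketitle

\section{Introduction}

A site is a favourite of a random walk at time $n$ if no other site has been visited more often by then. The study of these sites goes back to a list of questions of Erd\H{o}s and R\'ev\'esz \cite{ER} on simple random walk. See \cite{Rev}, \cite{ST} for surveys, and \cite{BG}, \cite{Toth}, \cite{DS} for some of the answers. One of their questions asks how many different sites have been favourites up to time $n$. This number depends on the whole trajectory, since a site which leads for one step counts as much as a site which leads for a long time.

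Several of the questions have been taken up for walks in a random environment. To our knowledge, the counting question has remained open in that setting, and it is the subject of this article. We begin with some background.

\subsection{Random environment}

Let $\omega=(\omega_x)_{x\in\Z}$ be i.i.d. with values in $(0,1)$. Given $\omega$, the walk $X_n$ starts at $0$ and steps from $x$ to $x+1$ with probability $\omega_x$, and to $x-1$ otherwise. Put $\rho_x=(1-\omega_x)/\omega_x$. The walk is recurrent exactly when $\E\log\rho_0=0$ \cite{Sol}. In that case, if the environment is not degenerate, $X_n$ is of order $(\log n)^2$ and stays near the bottom of a deep valley of a random potential \cite{Sinai}, \cite{Gol}. When $\E\log\rho_0<0$, the walk drifts to $+\infty$, and the effect of traps is measured by the positive root $\kappa$ of $\E\rho_0^\kappa=1$ \cite{KKS}.

\subsection{Favourite sites in random environment}

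For Sinai's walk, Hu and Shi \cite{HS} proved that the favourite sites escape to infinity, and found the rate. Shi and Zindy \cite{SZi} answered another question of \cite{ER}: the walk may spend almost all of its time on one half-line while its favourite sites lie on the other. The occupation of successive valleys was studied in \cite{DGPS}, and the shape of the local time near a bottom in \cite{GPS}. In the transient case, the maximal local time was studied in \cite{GS} and \cite{DG}.

The closest earlier work is that of Cheliotis \cite{Ch08} on diffusion in a Brownian potential. He proved that, after a small time change, the favourite point stays near the bottom $b(\log t)$ of the current valley. The jumps of $b(\cdot)$ were analyzed by renormalization in \cite{FLM}, and its changes of sign were treated rigorously in \cite{Ch05}. These results locate the favourite point in a window of growing length. They do not say how many lattice sites in such a window take the lead.

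\subsection{Discussion of results}

In the recurrent case we prove that $N_n/\log\log n$ converges almost surely, for every uniformly elliptic law (Theorem \ref{thm rec}). The limit is a product of two factors. The first, $4/3$, is the rate at which $b(\cdot)$ jumps on a logarithmic scale. This rate is not new \cite{FLM}, \cite{Ch05}, \cite{Ch08}, although we include a short derivation. The second factor is not visible in the Brownian limit. It is the mean number of sites at the bottom of a deep valley which tie for the largest reversible mass.

Under a mild continuity condition on the law, the environment alone decides, up to finitely many exceptions, which sites will ever be favourites (Corollary \ref{cor two}).

In the transient case, new favourites appear as records do in an i.i.d. sequence. We show that $N_n$ has order $\log n$, and find the exact constant for laws without atoms (Theorem \ref{thm tr}).

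\subsection{Proof ideas}

The main tool for the walk is an exponential martingale built from the scale function (Lemma \ref{lem compare}). It compares the local times at two sites at all times simultaneously. Bounds of this kind are known from the study of cover times \cite{KKLV}. In the recurrent case it shows that only sites of nearly maximal mass in the current valley can take the lead. Conversely, the walk stays in a valley so long that every exact maximizer takes the lead at some time (Lemma \ref{lem ties}).

It remains to average the number of maximizers over the valleys which the walk selects. As in \cite{HS}, we describe these valleys through a Brownian approximation of the potential. The difficulty is that such an approximation gives no information on the fine structure of a bottom. We therefore resample short pieces of the environment in front of all high barriers. This preserves the law of the environment and the approximation, and makes the bottoms conditionally independent (Lemma \ref{lem coupling}).

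\medskip
\noindent{\bf Plan of the article.} Section \ref{sec model} sets up the model and gives some preliminary estimates. The results are stated in Section \ref{sec results}. The recurrent case is proved in Section \ref{sec rec}, with the proof of Lemma \ref{lem coupling} postponed to Section \ref{sec coupling}. The transient case is proved in Section \ref{sec tr}.

\section{Model description}\label{sec model}

We write $P_\omega$ for the law of the walk given $\omega$, and $\PB$, $\E$ for probability and expectation over both environment and walk. Define
\[
\xi(n,x)=\#\{0\le i\le n: X_i=x\},\qquad
\F_n=\{x:\xi(n,x)=\max_y\xi(n,y)\},\qquad
N_n=\Big|\bigcup_{i\le n}\F_i\Big|.
\]
If $x\in\F_n$ and $X_n\ne x$, then $x\in\F_{n-1}$. Hence a site first becomes a favourite at a time when it is visited. The letters $c,C$ denote positive constants which may change from line to line.

\subsection{Assumptions on the environment}

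We always assume (E) below, and one of (R), (T).
\begin{enumerate}
\item[(E)] There is $\delta>0$ such that $\delta\le\omega_0\le1-\delta$ a.s.
\item[(R)] $\E\log\rho_0=0$ and $\PB(\rho_0\neq1)>0$.
\item[(T)] $\E\log\rho_0<0$ and $\PB(\rho_0>1)>0$.
\end{enumerate}
Up to reflection, (R) and (T) cover all laws which charge both sides of $1/2$. Under (T), there is a unique $\kappa>0$ with $\E\rho_0^\kappa=1$. Put $B=\log((1-\delta)/\delta)$ and $D=\log(2/\delta)$.

\subsection{Potential and local times}

The potential $V$ is given by $V(0)=0$ and $V(x)-V(x-1)=\log\rho_x$, and is extended linearly to $\R$. It is $B$-Lipschitz. The reversible measure and the resistance are
\[
\mu(x)=e^{-V(x-1)}+e^{-V(x)},\qquad R(x,y)=\sum_{x\wedge y\le i<x\vee y}e^{V(i)}.
\]
Note that
\begin{equation}\label{mu}
\mu(x)=\frac{e^{-V(x)}}{\omega_x}=\frac{e^{-V(x-1)}}{1-\omega_x},\qquad e^{-V(x)}\le\mu(x)\le\delta^{-1}e^{-V(x)}.
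\end{equation}
We use three standard facts. From a site $y$ between $x$ and $z$, the walk hits $x$ before $z$ with probability $R(y,z)/R(x,z)$. From $x$, it hits $y$ before returning with probability $1/(\mu(x)R(x,y))$. If it is recurrent, an excursion from $x$ makes on average $\mu(y)/\mu(x)$ visits to $y$.

\begin{lemma}\label{lem compare}
For every environment and starting point, $x\neq y$, $\theta\in(0,1]$ and $s>0$,
\[
P_\omega\Big(\frac{\xi(n,y)}{\mu(y)}\ge(1+\theta)\Big(\frac{\xi(n,x)}{\mu(x)}+s\Big)\text{ for some }n\Big)\le2e^{-\theta s/R(x,y)}.
\]
\end{lemma}

\begin{proof}
Write $R=R(x,y)$. Let $\varphi(z)=1+\theta R(x,z)/R$ for $z$ between $x$ and $y$, and extend $\varphi$ by the constants $1$ and $1+\theta$ on the two sides. If $P$ is the transition operator, then $P\varphi=\varphi$ off $\{x,y\}$, while
\[
P\varphi(x)=1+\frac{\theta}{\mu(x)R},\qquad P\varphi(y)=1+\theta-\frac{\theta}{\mu(y)R}.
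\]
The positive martingale $\mathcal M_n=\varphi(X_n)\prod_{i<n}\varphi(X_i)/P\varphi(X_i)$ satisfies $\mathcal M_0\le2$. By $1+u\le e^u$,
\[
\mathcal M_{n+1}\ge\exp\Big\{\frac\theta R\Big(\frac{\xi(n,y)}{(1+\theta)\mu(y)}-\frac{\xi(n,x)}{\mu(x)}\Big)\Big\}.
\]
The claim follows from Doob's inequality.
\end{proof}

\begin{lemma}\label{lem ties}
Let $\omega\in[\delta,1-\delta]^\Z$ be recurrent, and let $\mu$ be constant on a set $A$ of diameter at most $\ell$. Start the walk at $y\in A$, and let $\sigma_j$ be its $j$th return time. There are $c,C$, depending only on $\delta$ and $\ell$, such that for all integers $j_0\ge C$, $G\ge2$, $w\ge1$, with probability at least $1-(1-c)^w-Cw/G$ there is $j\in[j_0,j_0G^w]$ with
\[
\xi(\sigma_j,z)\le j-\sqrt j\quad\text{for all }z\in A\setminus\{y\}.
\]
\end{lemma}

\begin{proof}
The vector $Y_j=(\xi(\sigma_j,z)-j)_{z\in A\setminus\{y\}}$ is a sum of $j$ i.i.d. centered vectors. They have uniform exponential tails, since from any $z\in A$ the walk goes straight to $y$ with probability at least $\delta^\ell$.

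Their covariance is also uniformly nondegenerate. Take a vector $v$ indexed by $A\setminus\{y\}$, and extend it by zero. Consider the excursion which goes straight to $y+\ell+1$ and back, and the same excursion with one extra round trip across $\{i,i+1\}$, where $y<i\le y+\ell$. Each has probability at least $\delta^{2\ell+4}$, and their values of $v\cdot Y_1$ differ by $v_i+v_{i+1}$. As $v_{y+\ell+1}=0$, these sums determine $v$ to the right of $y$. The left side is similar, so that ${\rm Var}(v\cdot Y_1)\ge c|v|^2$.

By the multivariate Berry--Esseen theorem, for $j\ge C$ all coordinates of $Y_j$ are below $-3\sqrt j$ with probability at least $c$. Put $j_i=j_0G^i$. The events that all coordinates of $Y_{j_i}-Y_{j_{i-1}}$ are below $-2\sqrt{j_i}$, for $1\le i\le w$, are therefore independent with probability at least $c$. Finally, $|Y_{j_{i-1}}|>\sqrt{j_i}$ has probability at most $C/G$ by Chebyshev's inequality.
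\end{proof}

\subsection{The infinite valley}

Assume (R). For a finite set $U$ of sites, $\gamma\in[0,1/2]$ and an integer $\ell\ge2$, define
\begin{align*}
A^\gamma(U)&=\{x\in U:\mu(x)\ge(1-\gamma)\max_U\mu\},\qquad \overline K_\ell(U)=|A^{1/\ell}(U)|,\\
\underline K_\ell(U)&=|A^0(U)|\,\one\{A^{1/\ell}(U)=A^0(U),\ {\rm diam}\,A^0(U)\le\ell\}.
\end{align*}
For $L\ge1$, let
\[
\tau_L=\min\big\{x\ge1:V(x)-\min_{[0,x]}V\ge L\big\},\qquad U_L=\{1,\dots,\tau_L\}.
\]
As $L\to\infty$, the environment around the bottom of $U_L$ converges to the infinite valley of \cite{Gol}, \cite{GPS}. We need the following form of this statement.

\begin{lemma}\label{lem valley}
We have $\sup_L\E|A^{1/2}(U_L)|^2<\infty$, and the limit
\begin{equation}\label{def m}
m=\lim_{L\to\infty}\E|A^0(U_L)|\in[1,\infty)
\end{equation}
exists. The means of $\overline K_\ell(U_L)$ and $\underline K_\ell(U_L)$ also converge as $L\to\infty$, and both limits tend to $m$ as $\ell\to\infty$.
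\end{lemma}

\begin{proof}
Since $\tau_L$ has all moments and increases with $L$, we may take $L$ large. Let $\beta$ be the first minimizer of $V$ on $[0,\tau_L]$. Call $x$ \emph{low} if $V(x)\le V(\beta)+D$. By \eqref{mu}, every site of $A^{1/2}(U_L)$ is low.

Cut $V$ into i.i.d. excursions at its strict descending ladder epochs. On $[0,\beta]$ we see a geometric number of excursions, each conditioned to have height less than $L$. On $[\beta,\tau_L]$ we see an independent copy of $V$ conditioned to reach $[L,\infty)$ before $(-\infty,0)$.

Let $\pi_L(y)$ be the probability of the latter event for the walk $y+V$, where $y\ge0$. By optional stopping, $\pi_L(y)\le(y+B)/L$. Moreover, $L\pi_L(y)$ converges to $y$ plus the mean undershoot below $0$, which is positive. For $L>nB$, the first $n$ steps after $\beta$ have density
\[
\one\{V(1),\dots,V(n)\ge0\}\,\pi_L(V(n))/\pi_L(0),
\]
so their law converges in total variation. The last $n$ excursions before $\beta$ converge in total variation to independent unconditioned ones. These limits define the infinite valley.

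We now control the low points uniformly in $L$. Let $Z$ count the points of an unconditioned excursion which lie at most $D$ above its start. From such a point, the excursion ends within $C$ steps with probability at least $c$. Hence $Z$ has an exponential tail. By the Markov property, conditioning to reach $L$ multiplies the probability of a path ending at a low point by at most $\sup_{y\le D}\pi_L(y)/\pi_L(0)\le C$. Thus the number of low points in $[\beta,\tau_L]$ has second moment at most $C\E Z^2$. Also, the expected number of them beyond $\beta+n$ tends to zero as $n\to\infty$, uniformly in $L$.

The $i$th excursion before $\beta$ contains a low point only if the $i-1$ excursions after it descend by at most $D$ in total. This has probability at most $Ce^{-ci}$, because with probability at least $c$ an excursion is a single step below $-c$. Independently of that event, the $i$th excursion has at most a conditioned copy of $Z$ low points. So the number of low points in $[0,\beta]$ is bounded in $L^2$, and their distance from $\beta$ is tight.

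It follows that $A^0(U_L)$ and $A^{1/\ell}(U_L)$, seen from $\beta$, converge jointly in total variation to the corresponding sets of the infinite valley, and that their sizes are bounded in $L^2$. In the infinite valley $A^{1/2}$ is finite, so $\overline K_\ell=\underline K_\ell=|A^0|$ for large $\ell$. Dominated convergence finishes the proof.
\end{proof}

We write $m_+$ for the constant \eqref{def m}, and $m_-$ for the same constant computed from the law of $1-\omega_0$. They correspond to the two half-lines, each read outward from the origin.

\subsection{Extrema of a Brownian potential}

Under (R), let $W$ be a two-sided Brownian motion with variance $\E(\log\rho_0)^2$ per unit length. A point $x$ is an \emph{$h$-minimum} if, on each side of $x$, the path reaches $W(x)+h$ before going below $W(x)$. An \emph{$h$-maximum} is an $h$-minimum of $-W$. Almost surely, for every $h>0$, the $h$-extrema form a discrete, alternating sequence
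\[
\cdots<x_0(h)\le0<x_1(h)<\cdots .
\]
The path on $[x_i(h),x_{i+1}(h)]$ is the \emph{$h$-slope} of index $i$. Its height is $|W(x_{i+1}(h))-W(x_i(h))|$. Within a slope, $W$ never moves by $h$ against the direction of the slope. We use the following result of \cite{NP} and \cite[Section 2]{Ch05}.

\begin{theorem}\label{thm NP}
For fixed $h$, the heights of the slopes are $h(1+\chi_i)$ with independent $\chi_i$. For $i\ne0$, $\chi_i$ is a standard exponential variable, while $\chi_0$ has density $(2t+1)e^{-t}/3$ on $(0,\infty)$. Also, $\E|x_i(h)|=C_ih^2$ with $C_i<\infty$.
\end{theorem}

Let $b(h)$ be the $h$-minimum among $x_0(h)$ and $x_1(h)$. It is a left-continuous step function of $h$, and it keeps a value as long as that point is an $h$-minimum. Let $h_1<h_2<\cdots$ be its jump points in $[1,\infty)$, and put $b_k=b(h_k)$.

\section{Results}\label{sec results}

We first consider Sinai's walk.

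\begin{theorem}\label{thm rec}
Assume (E) and (R). Then, $\PB$-a.s.,
\[
\lim_{n\to\infty}\frac{N_n}{\log\log n}=\frac43\cdot\frac{m_++m_-}{2}.
\]
\end{theorem}

\begin{remark}\label{rmk const}\rm
By \eqref{mu}, for $x<y$,
\begin{equation}\label{ratio}
\frac{\mu(y)}{\mu(x)}=\frac{\omega_x\,e^{V(x)-V(y-1)}}{1-\omega_y},
\end{equation}
and the numerator is independent of $\omega_y$. If $\omega_0$ has no atoms, ties therefore have probability zero. Then $m_\pm=1$, and the limit is $4/3$.

If $\omega_0$ takes the values $p$ and $1-p$, then $V$ is a multiple of a simple random walk. Each minimizer $x$ of $V$ gives two maximizers $x$ and $x+1$ of $\mu$. In the infinite valley there is no minimizer to the left of $\beta$, and the conditioned walk on the right returns to its starting level with probability $1/2$. Hence $m_\pm=4$, and the limit is $16/3$.
\end{remark}

The proof also identifies the favourite sites, with the following consequence.

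\begin{corollary}\label{cor two}
Assume (E) and (R), and that for some $\lambda>0$ we have $\PB(\omega_0\in I)\le C|I|^\lambda$ for all intervals $I$. Let $\F_n$ and $\F_n'$ be the favourite sets of two walks which are independent given $\omega$. Then, a.s., $\bigcup_n\F_n$ and $\bigcup_n\F_n'$ differ in only finitely many sites.
\end{corollary}

For transient walks, the growth is on a different scale.

\begin{theorem}\label{thm tr}
Assume (E) and (T). There is a constant $C<\infty$ such that, $\PB$-a.s.,
\[
\min\{\kappa,1\}\le\liminf_{n\to\infty}\frac{N_n}{\log n}\le\limsup_{n\to\infty}\frac{N_n}{\log n}\le C.
\]
If $\omega_0$ has no atoms, then $N_n/\log n\to\min\{\kappa,1\}$ a.s.
\end{theorem}

\begin{remark}\rm
For transient laws with atoms, we obtain the order of $N_n$ but do not prove that the limit exists. Environments whose local drifts all have the same sign are not treated here.
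\end{remark}

\section{Proof of Theorem \ref{thm rec}: The recurrent case}\label{sec rec}

We describe the successive Brownian valleys, state the coupling with the environment, and then follow the walk from one valley to the next.

\subsection{Successive valleys}

\begin{lemma}\label{lem rate}
Almost surely, $k/\log h_k\to4/3$, and the set of $k$ with $b_k>0$ has density $1/2$.
\end{lemma}

\begin{proof}
The maps $W\mapsto e^{-t}W(e^{2t}\,\cdot)$ form an ergodic, measure preserving flow. It translates the logarithms of the jump points of $b(\cdot)$ and preserves signs. By the ergodic theorem and the symmetry $x\mapsto-x$, it suffices to show that these logarithms have intensity $4/3$. They form a simple stationary point process. By Korolyuk's theorem, the intensity is therefore $\lim_{t\downarrow0}t^{-1}\PB(b(1+t)\ne b(1))$.

If both $1$-slopes adjacent to $b(1)$ have height at least $1+t$, then $b(1+t)=b(1)$. If one has smaller height, and the next slope beyond it does not, then $b(1+t)\ne b(1)$. The remaining case has probability $O(t^2)$. One adjacent slope has index $0$ and the other has index $\pm1$. By Theorem \ref{thm NP}, the probability of a jump is $(\frac13+1)t+O(t^2)$.
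\end{proof}

In particular, $h_k$ grows exponentially and $h_{k-1}\ge h_k^{0.99}$ for large $k$. Fix $\eta=1/2000$, and define the \emph{core} of the $k$th valley by
\[
\CC_k=\{x\in\Z:|x-b_k|\le2\sqrt{h_k}\}.
\]

\begin{lemma}\label{lem geometry}
Almost surely, for all large $k$, and with $h=h_k$, there are points $q_k,p_k$ such that $q_k,b_k,p_k,b_{k+1}$ are consecutive $h$-extrema, in increasing or decreasing order. Let $I_k$ be the closed interval between $q_k$ and $p_k$, and $J_k$ the one between $q_k$ and $b_{k+1}$. The following hold.
\begin{enumerate}
\item[(a)] $W(p_k)-W(b_k)=h$. Each of $W(q_k)-W(b_k)$, $W(p_k)-W(b_{k+1})$ and $h_{k+1}$ is at least $h+h^{3/4}$.
\item[(b)] On the way from $q_k$ to $b_{k+1}$, the path $W$ never rises by more than $h$. On the way from $p_k$ to $b_{k+1}$, it never rises by more than $h-h^{3/4}$.
\item[(c)] $J_k\subset[-h^{2+\eta},h^{2+\eta}]$, and $|W|\le h^{1+\eta}$ on $J_k$.
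\item[(d)] $W(x)\ge W(b_k)+h^{1/8}$ for $x\in I_k$ with $|x-b_k|\ge\sqrt h$.
\item[(e)] $0\in I_{k-1}\subset J_{k-1}\subset I_k$ and $\CC_k\subset I_k\setminus I_{k-1}$. The intervals $I_k$ increase to $\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Parts (a) and (b).} Call a $u$-slope short if its height is at most $u+10u^{3/4}$. By Theorem \ref{thm NP}, two of the $u$-slopes with $|i|\le7$ are short with probability at most $Cu^{-1/2}$. This is summable over fourth powers $u$. So, for all large fourth powers, at most one of these slopes is short.

Take the largest fourth power $u\le h-h^{3/4}$. Then $h+h^{3/4}\le u+10u^{3/4}$. A common endpoint of two $u$-slopes which are not short is an $h$-extremum. Hence the $h$-slopes with $|i|\le3$ are unions of $u$-slopes with $|i|\le7$.

Since $h$ is a jump point, one of the $h$-slopes adjacent to $b_k$ has height exactly $h$. Call its other endpoint $p_k$. All $u$-slopes inside it are short, so it is the unique short $u$-slope. Every other $h$-slope with $|i|\le3$ is then a single $u$-slope, of height greater than $h+h^{3/4}$.

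Let $q_k$ be the other $h$-maximum adjacent to $b_k$, and $b'$ the $h$-minimum beyond $p_k$. For $h<h'\le h+h^{3/4}$, the points $q_k$ and $b'$ remain $h'$-extrema, while $b_k$ and $p_k$ do not. Since $0$ lies between $q_k$ and $p_k$, we get $b'=b_{k+1}$ and (a). Part (b) follows because a descending $u$-slope contains no rise of size $u$.

\emph{Part (c).} By Theorem \ref{thm NP}, Markov's inequality and Borel--Cantelli, $|x_i(u)|\le u^{2+\eta/2}$ for $|i|\le4$ and all large dyadic $u$. If $h\le u<2h$, then $|x_i(h)|\le|x_i(u)|$. This gives the first claim, and the law of the iterated logarithm gives the second.

\emph{Part (d).} Let $u$ be dyadic, and put $T=u^{2+1/20}$ and $\varepsilon=2u^{1/8}$. Set $s_0=-T$. Let $s_{j+1}$ be the first point after $s_j$ at which $W$ exceeds by $u$ its minimum since $s_j$, and let $y_j$ be the location of that minimum. Every $u$-minimum in $[-T,T]$ is one of the $y_j$. Indeed, if it lies in $[s_j,s_{j+1})$, a lower point in that interval would force a rise of size $u$ before $s_{j+1}$.

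By Williams' description of Brownian excursions \cite[Chapter XII]{RY}, $W(y_j+\cdot)-W(y_j)$ is, up to a constant factor, a three dimensional Bessel process until it reaches $u$. Afterwards it is a Brownian motion. Call $j$ bad if one of the following occurs:
\begin{itemize}
\item the Bessel part is at most $\varepsilon$ at some time after $\sqrt u$;
\item the Brownian part descends to $\varepsilon$ and then returns to $u$ before hitting $0$.
\end{itemize}
A Bessel process started at $r>\varepsilon$ hits $\varepsilon$ with probability $\varepsilon/r$. So, given the path up to $s_j$, the index $j$ is bad with probability at most $C\varepsilon u^{-1/4}+\varepsilon/u\le Cu^{-1/8}$. The expected number of $j$ with $s_j\le T$ is at most $CT/u^2$. Hence the expected number of bad such $j$ is at most $Cu^{1/20-1/8}$, which is summable over dyadic $u$.

Take $u\le h<2u$. By (c), $b_k$ is one of these $y_j$. A violation of (d) to the right of $b_k$ would make $j$ bad. The left side is symmetric.

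\emph{Part (e).} The $h_k$-extrema are $h_{k-1}$-extrema other than $b_{k-1}$ and $p_{k-1}$. This gives $J_{k-1}\subset I_k$. A bounded interval contains no $h$-extremum once $h$ is large, so $I_k\uparrow\R$. By (a), $W-W(b_k)\ge h_{k-1}^{3/4}\ge h^{0.74}$ on $I_{k-1}\cup\{p_k,q_k\}$. Almost surely, for large $T$, we have $|W(x)-W(y)|\le(1+|x-y|)\log T$ on $[-T,T]$. So this set is at distance at least $h^{0.7}$ from $b_k$, and $\CC_k\subset I_k\setminus I_{k-1}$.
\end{proof}

\subsection{Coupling with the environment}

The following lemma is proved in Section \ref{sec coupling}.

\begin{lemma}[Coupling Lemma]\label{lem coupling}
The environment $\omega$ and the Brownian motion $W$ can be realized on one probability space so that, almost surely,
\begin{enumerate}
\item[(i)] $\sup_{|x|\le T}|V(x)-W(x)|=O(T^{1/50})$ as $T\to\infty$;
\item[(ii)] for $K_\ell=\overline K_\ell$ and for $K_\ell=\underline K_\ell$,
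\[
\lim_{\ell\to\infty}\lim_{k\to\infty}\frac1k\sum_{j\le k}K_\ell(\CC_j)=\frac{m_++m_-}2.
\]
\end{enumerate}
\end{lemma}

\subsection{Favourite sites in one valley}

Fix $(W,\omega)$ for which Lemmas \ref{lem rate}--\ref{lem coupling} hold and the walk is recurrent. Choose $a_k\in A^0(\CC_k)$, and let $T_k$ be the first hitting time of $a_k$. Write $h=h_k$ and $\Lambda=\Lambda_k=\exp(h^{1/10})$.

\begin{proposition}\label{prop walk}
Fix $\ell$. Then, $P_\omega$-a.s., for all large $k$ the following hold.
\begin{enumerate}
\item[(i)] $T_k<T_{k+1}$ and $h/2\le\log T_{k+1}\le2h$.
\item[(ii)] If $T_k\le n<T_{k+1}$ and $X_n\in\F_n$, then $X_n\in A^{2/\Lambda}(\CC_k)$.
\item[(iii)] If $A^{2/\Lambda}(\CC_k)=A^0(\CC_k)$ and this set has diameter at most $\ell$, then each of its sites belongs to $\F_n$ for some $n\in[T_k,T_{k+1})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Round $p_k$ and $q_k$ to integers, which changes $V$ by at most $B$. Let $J'_k$ be the interval between $q_k$ and $a_{k+1}$. By Lemma \ref{lem geometry}, $J'_{k-1}\subset I_k\subset J'_k$ and $a_{k+1}\notin I_k$. Also, $J_k'$ has at most $h^3$ sites, and $|V-W|\le h^{1/20}$ on it.

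A resistance across $J'_k$ lies between its largest term and $h^3$ times that term. Moreover, $V$ varies by $O(h^{0.51})$ on $\CC_{k+1}$ and by $O(\sqrt h)$ on $\CC_k$. Hence \eqref{mu} and parts (a), (b), (d) of Lemma \ref{lem geometry} give, for large $k$,
\begin{align}
R(a_k,a_{k+1})&\le\Lambda e^{-h^{3/4}}R(q_k,a_k),\label{e1}\\
\mu(a_k)R(a_k,p_k)&\ge e^h/\Lambda,\label{e2}\\
\mu(y)R(y,a_{k+1})&\le\begin{cases}\Lambda e^h,&y\in J_k',\\ \Lambda e^{h-h^{3/4}},&y\in J_k'\setminus I_k,\end{cases}\label{e3}\\
\mu(y)&\le\Lambda e^{-h^{1/8}}\mu(a_k),\qquad y\in I_k\setminus\CC_k,\label{e4}\\
\mu(y)R(x,y)&\le e^{C\sqrt h},\qquad x,y\in\CC_k.\label{e5}
\end{align}

\emph{Step 1.} We first determine the order of the visits. Take a large $k_0$. Set $T'_{k_0}=T_{k_0}$, and let $T'_{k+1}$ be the first visit to $a_{k+1}$ after $T'_k$. By \eqref{e1}, the walk hits $q_k$ during $[T'_k,T'_{k+1}]$ with probability at most $\Lambda e^{-h^{3/4}}$. This is summable. Since $J'_k\uparrow\R$, a.s. for all large $k$ the whole trajectory up to $T'_{k+1}$ lies in $J'_k$. As $a_{k+1}\notin J'_{k-1}$, we get $T'_{k+1}=T_{k+1}$. Thus $T_k<T_{k+1}$, and the walk stays in $J_k'$ up to time $T_{k+1}$.

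\emph{Step 2.} The number of visits to $a_k$ from $T_k$ until the next visit to $y\neq a_k$ is geometric with mean $\mu(a_k)R(a_k,y)$. It is less than $1/\Lambda$ times its mean with probability at most $1/\Lambda$. By a union bound and Borel--Cantelli, for large $k$ and every $y\in J'_k$,
\begin{equation}\label{w1}
\xi(n,a_k)\ge\mu(a_k)R(a_k,y)/\Lambda\quad\text{if $y$ is visited during }[T_k,n].
\end{equation}
In the same way, Lemma \ref{lem compare} with $\theta=1/\Lambda$ gives, for large $k$, all $x,y\in J'_k$ and all $n$,
\begin{equation}\label{w2}
\frac{\xi(n,y)}{\mu(y)}\le\Big(1+\frac1\Lambda\Big)\Big(\frac{\xi(n,x)}{\mu(x)}+\Lambda^2R(x,y)\Big).
\end{equation}
The walk crosses $p_k$ between $T_k$ and $T_{k+1}$. Use \eqref{w1} with \eqref{e2}, and use \eqref{w2} at time $T_{k+1}-1$ with $x=a_{k+1}$ and \eqref{e3}. We obtain
\begin{equation}\label{w3}
e^h/\Lambda^2\le\xi(T_{k+1},a_k)\le\max_y\xi(T_{k+1},y)\le2\Lambda^3e^h.
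\end{equation}
Since at most $h^3$ sites have been visited, (i) follows.

\emph{Step 3.} Let $T_k\le n<T_{k+1}$ and $y=X_n\in\F_n$. In particular, $\xi(n,y)\ge\xi(n,a_k)$.

Suppose $y\notin I_k$. Then the walk has crossed $p_k$, so $\xi(n,a_k)\ge e^h/\Lambda^2$. But \eqref{w2} with $x=a_{k+1}$ and \eqref{e3} give $\xi(n,y)\le2\Lambda^3e^{h-h^{3/4}}$, a contradiction.

Suppose $y\in I_k\setminus\CC_k$. Insert \eqref{w1} in \eqref{w2} with $x=a_k$, and use \eqref{e4}. This yields
\[
\xi(n,y)\le4\Lambda^3\frac{\mu(y)}{\mu(a_k)}\xi(n,a_k)\le4\Lambda^4e^{-h^{1/8}}\xi(n,a_k)<\xi(n,a_k),
\]
again a contradiction.

Hence $y\in\CC_k$. By \eqref{w2} and \eqref{e5},
\[
\xi(n,y)\le\Big(1+\frac1\Lambda\Big)\Big(\frac{\mu(y)}{\mu(a_k)}\xi(n,y)+\Lambda^2e^{C\sqrt h}\Big).
\]
By \eqref{w3} for $k-1$, we have $\xi(n,y)\ge\exp(h^{0.9})$. Therefore $\mu(y)/\mu(a_k)\ge1-2/\Lambda$, which is (ii).

\emph{Step 4.} Let $k$ be as in (iii), and $y\in A:=A^0(\CC_k)$. Apply Lemma \ref{lem ties} from the first visit to $y$, with
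\[
j_0=\lceil\exp(h_{k-1}+\sqrt h)\rceil,\qquad G=\lceil h^2\rceil,\qquad w=\lceil\sqrt h\rceil.
\]
The failure probabilities are summable over these $k$ and $y$. Before the first visit to $y$, any $z\in A$ has been visited at most $2\Lambda^2e^{C\sqrt h}<\sqrt{j_0}$ times, by \eqref{w2} and \eqref{e5}. So for large $k$ there is a time $n$ with
\begin{equation}\label{lead}
j_0<\xi(n,y)\le j_0G^w+1,\qquad \xi(n,z)<\xi(n,y)\ \text{ for }z\in A\setminus\{y\}.
\end{equation}
By \eqref{w3} for $k-1$, all local times at $T_k$ are at most $j_0$. Hence $n>T_k$. On the other hand, \eqref{w2}, \eqref{e5} and \eqref{w3} give $\xi(T_{k+1},y)\ge e^h/(3\Lambda^2)$. This exceeds $j_0G^w+1$, because $\log(j_0G^w)\le h_{k-1}+h^{0.6}$ and $h-h_{k-1}\ge h^{0.74}$. Hence $n<T_{k+1}$.

Let $z\in\F_n$. Its local time exceeds $j_0$, so its last visit up to time $n$ takes place after $T_k$. It was a favourite at that visit. By (ii), $z\in A$, and by \eqref{lead}, $z=y$. This proves (iii).
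\end{proof}

\subsection{Proof of Theorem \ref{thm rec} and Corollary \ref{cor two}}

A site first becomes a favourite when it is visited, and the cores are eventually disjoint. So Proposition \ref{prop walk} gives, for fixed $\ell\ge2$ and $T_k\le n<T_{k+1}$,
\[
\sum_{j<k}\underline K_\ell(\CC_j)-O(1)\le N_n\le\sum_{j\le k}\overline K_\ell(\CC_j)+O(1).
\]
By Lemma \ref{lem coupling}(ii), letting $k$ and then $\ell$ tend to infinity, $N_n/k\to(m_++m_-)/2$. Also $h_{k-1}/2\le\log n\le2h_k$, so that $k\sim\frac43\log\log n$ by Lemma \ref{lem rate}. This proves Theorem \ref{thm rec}.

Under the hypothesis of Corollary \ref{cor two}, \eqref{ratio} gives $\PB(|\log\mu(y)-\log\mu(x)|\le t)\le Ct^\lambda$ for $x\ne y$. By Borel--Cantelli along dyadic $T$, a.s. for large $T$ the values of $\log\mu$ on $[-T,T]$ are separated by at least $cT^{-4/\lambda}$. Thus $A^{2/\Lambda}(\CC_k)=\{a_k\}$ for large $k$. By Proposition \ref{prop walk}, for each of the two walks, the set of all favourite sites differs from $\{a_k:k\ge1\}$ by a finite set. \qed

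\section{Proof of Theorem \ref{thm tr}: The transient case}\label{sec tr}

Write $\xi(x)=\xi(\infty,x)$ for the total local time. We divide the proof into steps.

\emph{Step 1.} Call $x\ge1$ a regeneration level if the walk never visits $x-1$ after hitting $x$. Let $\nu_1<\nu_2<\cdots$ be these levels. The $i$th \emph{block} consists of the sites of $[\nu_i,\nu_{i+1})$, together with the path between the hitting times of $\nu_i$ and $\nu_{i+1}$. Under $\PB$, the translated blocks are i.i.d. and independent of the initial piece \cite{SZ}. Their width $\Delta$ has an exponential moment \cite[Lemma 2]{KKS}.

For $x\ge0$, let $f_x\ge0$ be a fixed function of the path after the first visit to $x$, translated by $-x$. Suppose that $f_x$ is determined by the block containing $x$ and the position of $x$ in it. Then
\begin{equation}\label{palm}
\E\sum_{\nu_1\le x<\nu_2}f_x=\E\Delta\cdot\E f_0.
\end{equation}
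Indeed, $\E f_x=\E f_0$ by the strong Markov property and stationarity. For bounded $f$, the law of large numbers over blocks gives the almost sure limit of $n^{-1}\sum_{x<n}f_x$, and we take expectations. The general case follows by monotone convergence.

For a block and an integer $r\ge1$, let $M$ be its maximal local time, and let $Z(r)$ be the number of its sites with $\xi(x)\ge r$. Let $K(r)$ be the number of its sites whose local time is, at some moment, at least $r$ and maximal within the block. Then $K(r)\le Z(r)$, and $K(r)\geq1$ exactly when $M\ge r$. If $r_i$ is the maximal local time to the left of $\nu_i$, then block $i$ contributes exactly $K_i(r_i)$ favourite sites. Put $q(r)=\PB(M\ge r)$.

\emph{Step 2.} We claim that
\begin{equation}\label{tails}
cr^{-\kappa}\le q(r)\le\E K(r)\le\E K(r)^2\le Cr^{-\kappa},\qquad \frac{q(r+1)}{q(r)}\to1.
\end{equation}
Let $S_x=\sum_{z\ge x}e^{V(z)-V(x)}$, which depends only on $(\omega_z)_{z>x}$. By \cite{Kes}, and \cite{Gri} in the arithmetic case, $ct^{-\kappa}\le\PB(S_0>t)\le Ct^{-\kappa}$ for $t\ge1$. Given $\omega$, and for $x\ge0$, the variable $\xi(x)$ is geometric with mean $S_x/\omega_x$. Therefore
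\begin{equation}\label{one site}
cr^{-\kappa}\le\PB(\xi(0)\ge r)\le Cr^{-\kappa},\qquad\PB(\xi(0)=r)\le Cr^{-\kappa-1}.
\end{equation}

For $d\ge1$, write $S_0=\Sigma+\Pi S_d$, with $\Pi=e^{V(d)}$ and $\Sigma=\sum_{0\le z<d}e^{V(z)}$. The pair $(\Sigma,\Pi)$ is independent of $S_d$. Let $\zeta=\E\rho_0^{\kappa/2}$, which is less than $1$ by strict convexity. For $t>0$,
\begin{align*}
\PB(S_0\wedge S_d>t)&\le\PB(\Sigma>t/2)\,\PB(S_d>t)+\PB\big((1\wedge2\Pi)S_d>t\big)\\
&\le Ct^{-2\kappa}+Ct^{-\kappa}\E(1\wedge2\Pi)^\kappa\le Ct^{-2\kappa}+C\zeta^dt^{-\kappa}.
\end{align*}
Given $\omega$, both $\xi(0)$ and $\xi(d)$ are at least $r$ with probability at most $\exp(-\delta(r-1)/(S_0\wedge S_d))$. Averaging, this probability is at most $Cr^{-2\kappa}+C\zeta^dr^{-\kappa}$.

Let $p_d(r)$ be the probability that, in addition, there is no regeneration level in $(0,d]$. By \eqref{palm}, also $p_d(r)\le\E(\Delta-d)^+/\E\Delta\le Ce^{-cd}$. Use the first bound for $d\le C\log r$ and the second for larger $d$. For $\ell\ge0$ and $r\geq2$, we get
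\begin{equation}\label{pairs}
\sum_{d>\ell}p_d(r)\le C\zeta^\ell r^{-\kappa}+Cr^{-2\kappa}\log r.
\end{equation}
By \eqref{palm}, \eqref{one site} and \eqref{pairs}, we have $\E Z(r)\ge cr^{-\kappa}$ and $\E Z(r)^2\le Cr^{-\kappa}$. Hence $q(r)\ge(\E Z(r))^2/\E Z(r)^2\ge cr^{-\kappa}$. Also $\PB(M=r)\le\E\Delta\cdot\PB(\xi(0)=r)\le Cr^{-\kappa-1}$. This proves \eqref{tails}.

\emph{Step 3.} Suppose that $\omega_0$ has no atoms. We show that
\begin{equation}\label{single}
\E K(r)/q(r)\to1.
\end{equation}
Let $\mathcal E_d(r)$ be the event that there is no regeneration level in $(0,d]$, and that each of $0$ and $d$ has, at some moment, a local time at least $r$ and at least that of the other. The difference $K(r)-\one\{M\ge r\}$ is at most the number of pairs of sites counted by $K(r)$. So \eqref{palm} gives
\[
0\le\E K(r)-q(r)\le\E\Delta\sum_{d\ge1}\PB(\mathcal E_d(r)).
\]
By \eqref{pairs}, it is enough to show $\PB(\mathcal E_d(r))=o(r^{-\kappa})$ for fixed $d$.

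Fix $\theta\in(0,1/10)$. Let $\Gamma$ be the event that the smaller of $\mu(0),\mu(d)$ is at least $1-3\theta$ times the larger. It is independent of $S_d$, so
\[
\PB(\Gamma,\ \xi(d)\ge r)\le\PB(\Gamma)\,\E e^{-\delta(r-1)/S_d}\le C\,\PB(\Gamma)\,r^{-\kappa}.
\]
Off $\Gamma$, name the two sites $x,y$ so that $\mu(y)<(1-3\theta)\mu(x)$. At a time when $\xi(n,y)\ge\max\{r,\xi(n,x)\}$, the event in Lemma \ref{lem compare} occurs with $s=\theta r/\mu(y)$. By (E), its quenched probability is at most $2e^{-c(d)\theta^2r}$. Thus $\limsup_r r^\kappa\PB(\mathcal E_d(r))\le C\PB(\Gamma)$. By \eqref{ratio}, $\PB(\Gamma)\to0$ as $\theta\to0$, and \eqref{single} follows.

\emph{Step 4.} Order the maxima $M_i$ of the blocks, breaking ties by independent uniform labels. The events that block $i$ sets a record are independent, with probabilities $1/i$. So the number of records among the first $j$ blocks is a.s. asymptotic to $\log j$. For large $i$ we have $r_i=\max_{i'<i}M_{i'}$, which tends to infinity. The conditional probability of a record then lies between $q(r_i+1)$ and $q(r_i)$. L\'evy's conditional Borel--Cantelli lemma and \eqref{tails} yield
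\[
\sum_{i\le j}q(r_i)\sim\log j\quad\text{a.s.}
\]
Put $\bar K(r)=\E K(r)$. Given the past, $K_i(r_i)$ has mean $\bar K(r_i)$ and variance at most $C\bar K(r_i)$. By the strong law for martingales,
\[
\sum_{i\le j}K_i(r_i)\sim\sum_{i\le j}\bar K(r_i)\quad\text{a.s.}
\]
By \eqref{tails}, the last sum lies between $(1+o(1))\log j$ and $C\log j$. Under \eqref{single}, it is asymptotic to $\log j$.

\emph{Step 5.} It remains to relate blocks to time. Let $H_j$ be the hitting time of $\nu_j$, and $\bar\kappa=\min\{\kappa,1\}$. The duration of a block is the sum of its local times. For $0<s<\bar\kappa$, its $s$th moment is at most $\E\Delta\cdot\E\xi(0)^s<\infty$. By the Marcinkiewicz--Zygmund law, $H_j=o(j^{1/s})$ a.s. In the other direction, $H_j\ge j$ and $H_{j+1}\ge\max_{i\le j}M_i$. For each $\varepsilon>0$, the last maximum eventually exceeds $j^{1/\kappa-\varepsilon}$, by \eqref{tails} and Borel--Cantelli. Hence $\log j\sim\bar\kappa\log H_j$ a.s.

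For $H_j\le n<H_{j+1}$, the number $N_n$ lies between $\sum_{i<j}K_i(r_i)$ and $\sum_{i\le j}K_i(r_i)+O(1)$. The theorem now follows from Step 4. \qed

\section{Completion of the proof of Lemma \ref{lem coupling}}\label{sec coupling}

By \cite{KMT}, there is an environment $\omega^\circ$ with the required law whose potential satisfies
\begin{equation}\label{kmt}
\sup_{|x|\le T}|V^\circ(x)-W(x)|=O(\log T)\quad\text{a.s.}
\end{equation}
We modify $\omega^\circ$ on the positive half-line. On the negative half-line we apply the same construction, independently, to $(1-\omega^\circ_{1-x})_{x\ge1}$. This sequence has potential $V^\circ(-x)$ and reversible measure $\mu^\circ(1-x)$, and it gives rise to the constant $m_-$.

\subsection{Resampling}

Put $\alpha=1/200$, $L_i=i^\alpha$ and $t_i=i^{1+\alpha/2}$. Cut $(\omega^\circ_1,\omega_2^\circ,\dots)$ into consecutive words $\Pw_1,\Qw_1,\Pw_2,\Qw_2,\dots$ as follows.
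\begin{itemize}
\item $\Pw_i$ ends when the potential first exceeds, by at least $L_i$, its minimum since the start of $\Pw_i$.
\item $\Qw_i$ ends when the potential first falls more than $L_i+B$ below its value at the start of $\Qw_i$.
\end{itemize}
The words are independent, and $\Pw_i$ is distributed as the environment on $U_{L_i}$. We measure \emph{levels} from the potential at the start of $\Qw_i$. The minimum of $\Pw_i$ then has a level in $(-L_i-B,-L_i]$. By induction, the end of $\Qw_i$ lies below all earlier points of the half-line. The \emph{drop} of $\Pw_i$ is its initial potential minus its minimal potential.

Call $i$ \emph{high} if $\Qw_i$ reaches level $t_i$. Let $\Pw_i'$ be copies of the $\Pw_i$, independent of each other and of $(W,\omega^\circ)$. Define $\omega$ by replacing $\Pw_i$ with $\Pw_i'$ for every high $i$. The high indices are determined by the words $\Qw_i$. Therefore $\omega$ has the same law as $\omega^\circ$.

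\begin{lemma}\label{lem words}
Almost surely, for all large $i$:
\begin{enumerate}
\item[(a)] $\Pw_i$ and $\Pw_i'$ have length at most $i^{3\alpha}$, and at most $i^\alpha$ of the indices up to $i$ are high;
\item[(b)] $V^\circ\le-ci^{1+\alpha}$ at the start of $\Pw_i$;
\item[(c)] $\Qw_i$ does not reach level $t_i$ after visiting a level at most $D-L_i$;
\item[(d)] if $i$ is high, the drop of $\Pw_i'$ exceeds $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $i$, the potential rises by $L_i$ in any $\lceil L_i^2\rceil$ steps with probability at least $c$. So the lengths exceed $L_i^3$ with probability at most $Ce^{-cL_i}$. By optional stopping, $i$ is high with probability at most $CL_i/t_i=Ci^{-1+\alpha/2}$. Markov's inequality along dyadic $i$ and Borel--Cantelli give (a).

For large $i$, the potential reaches $-L_i/4$ before $L_i/4$ with probability at least $c$. In that case the drop of $\Pw_i$ is at least $L_i/4$. The drops are independent, and $V^\circ$ at the start of $\Pw_i$ is at most minus the sum of the earlier ones. The law of large numbers gives (b).

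By optional stopping, (c) fails with probability at most $C/t_i$. If the drop of $\Pw'_i$ is at most $D$, its potential reaches $L_i-D$ before going below $-D$. This has probability at most $C/L_i$, and is independent of $\Qw_i$. So (d) also fails with probability at most $C/t_i$. Finally, $\sum_i1/t_i<\infty$.
\end{proof}

By (a), the removed and inserted words with index at most $i$ have total length $O(i^{4\alpha})$. Up to the end of $\Qw_i$, the replacement therefore shifts positions and potentials by $O(i^{4\alpha})$. A site $x$ in $\Pw_i$ or $\Qw_i$ has $i\le x$, and both potentials are $B$-Lipschitz. Hence $|V(x)-V^\circ(x)|=O(x^{4\alpha})$. With \eqref{kmt}, this proves Lemma \ref{lem coupling}(i).

\subsection{Identification of the cores}

Let $k$ be large, with $b_k>0$, and write $h=h_k$. Let $\beta$ be the first minimizer of $V^\circ$ on $I_k\cap\Z$. By \eqref{kmt} and Lemma \ref{lem geometry}, it has three properties:
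\begin{itemize}
\item $|\beta-b_k|\le\sqrt h$;
\item $V^\circ(\beta)<V^\circ(x)$ for $0\le x<\beta$;
\item after $\beta$, the potential $V^\circ$ rises by $h/2$ before going below $V^\circ(\beta)$.
\end{itemize}
Let $i=i(k)$ be the last index such that $\Pw_i$ starts at or before $\beta$. Then $i(k)\to\infty$. By Lemma \ref{lem words}(b) and Lemma \ref{lem geometry}(c), $i^{1+\alpha}\le Ch^{1+\eta}$. Since $(1+\eta)(1+\alpha/2)<1+\alpha$, we get $t_i=o(h)$, and in particular $i\le h$.

Suppose that $\beta$ lies in $\Qw_i$. By the second property, its level is below $-L_i$. By the third, $\Qw_i$ then goes on to reach level $t_i$, contrary to Lemma \ref{lem words}(c). So $\beta$ lies in $\Pw_i$, and it is the first minimizer of that word. By the third property again, $\Qw_i$ reaches level $h/3$. Thus $i$ is high. By Lemma \ref{lem words}(c), $\Qw_i$ stays above level $D-L_i$ until it reaches $h/3$, which takes at least $h/(3B)$ steps.

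Now consider the environment $\omega$. The word $\Pw_i'$ lies within $O(i^{4\alpha})=O(h^{1/50})$ of $\beta$, and so is contained in $\CC_k$. Let $v$ be the minimum of $V$ on $\Pw'_i$. The sites of $\CC_k$ after $\Pw_i'$ are among the first $h/(3B)$ sites of $\Qw_i$, so that $V>v+D$ there. The sites of $\CC_k$ before $\Pw'_i$ are positive, by Lemma \ref{lem geometry}(e). They lie no lower than the start of $\Pw'_i$, so that $V>v+D$ there too, by Lemma \ref{lem words}(d). By \eqref{mu}, none of these sites belongs to $A^{1/2}(\CC_k)$. Consequently, for large $k$,
\begin{equation}\label{identify}
A^\gamma(\CC_k)=A^\gamma(\Pw'_{i(k)})\quad\text{for all }\gamma\in[0,1/2],
\end{equation}
where a word is identified with the sites it occupies.

\subsection{Averaging}

The indices $i(k)$ are functions of $(W,\omega^\circ)$. For large $k$ on the same half-line they are distinct, because the points $\beta$ lie in disjoint cores and each is the first minimizer of its word. Given $(W,\omega^\circ)$, the words $\Pw'_{i(k)}$ from both half-lines are therefore independent, with their unconditional laws.

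Let $K_\ell$ be $\overline K_\ell$ or $\underline K_\ell$. By Lemma \ref{lem valley}, the variables $K_\ell(\Pw'_{i(k)})$ have bounded variances. Their means converge, along each half-line, to a limit $m_{\pm,\ell}$, and $m_{\pm,\ell}\to m_\pm$ as $\ell\to\infty$. Each half-line carries half of the indices $k$, by Lemma \ref{lem rate}. Kolmogorov's strong law and \eqref{identify} now give
\[
\frac1k\sum_{j\le k}K_\ell(\CC_j)\longrightarrow\frac{m_{+,\ell}+m_{-,\ell}}2\quad\text{a.s.}
\]
Letting $\ell\to\infty$ proves Lemma \ref{lem coupling}(ii). \qed

\begin{thebibliography}{99}

\bibitem{BG} R.~F. Bass and P.~S. Griffin, The most visited site of Brownian motion and simple random walk. \emph{Z. Wahrsch. Verw. Gebiete} 70 (1985).

\bibitem{Ch05} D. Cheliotis, Diffusion in random environment and the renewal theorem. \emph{Ann. Probab.} 33 (2005).

\bibitem{Ch08} D. Cheliotis, Localization of favorite points for diffusion in a random environment. \emph{Stochastic Process. Appl.} 118 (2008).

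\bibitem{DGPS} A. Dembo, N. Gantert, Y. Peres and Z. Shi, Valleys and the maximum local time for random walk in random environment. \emph{Probab. Theory Related Fields} 137 (2007).

\bibitem{DS} J. Ding and J. Shen, Three favorite sites occurs infinitely often for one-dimensional simple random walk. \emph{Ann. Probab.} 46 (2018).

\bibitem{DG} D. Dolgopyat and I. Goldsheid, Quenched limit theorems for nearest neighbour random walks in 1D random environment. \emph{Comm. Math. Phys.} 315 (2012).

\bibitem{ER} P. Erd\H{o}s and P. R\'ev\'esz, On the favourite points of a random walk. \emph{Mathematical Structures--Computational Mathematics--Mathematical Modelling} 2 (1984), 152--157.

\bibitem{GPS} N. Gantert, Y. Peres and Z. Shi, The infinite valley for a recurrent random walk in random environment. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 46 (2010).

\bibitem{GS} N. Gantert and Z. Shi, Many visits to a single site by a transient random walk in random environment. \emph{Stochastic Process. Appl.} 99 (2002).

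\bibitem{Gol} A.~O. Golosov, Localization of random walks in one-dimensional random environments. \emph{Comm. Math. Phys.} 92 (1984).

\bibitem{Gri} A.~K. Grincevi\v{c}ius, One limit distribution for a random walk on the line. \emph{Lithuanian Math. J.} 15 (1975).

\bibitem{HS} Y. Hu and Z. Shi, The problem of the most visited site in random environment. \emph{Probab. Theory Related Fields} 116 (2000).

\bibitem{KKLV} J. Kahn, J.~H. Kim, L. Lov\'asz and V.~H. Vu, The cover time, the blanket time, and the Matthews bound. \emph{Proc. 41st FOCS} (2000).

\bibitem{Kes} H. Kesten, Random difference equations and renewal theory for products of random matrices. \emph{Acta Math.} 131 (1973).

\bibitem{KKS} H. Kesten, M.~V. Kozlov and F. Spitzer, A limit law for random walk in a random environment. \emph{Compositio Math.} 30 (1975).

\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady, An approximation of partial sums of independent RV's, and the sample DF. II. \emph{Z. Wahrsch. Verw. Gebiete} 34 (1976).

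\bibitem{FLM} P. Le Doussal, C. Monthus and D.~S. Fisher, Random walkers in one-dimensional random environments: exact renormalization group analysis. \emph{Phys. Rev. E} 59 (1999).

\bibitem{NP} J. Neveu and J. Pitman, Renewal property of the extrema and tree property of the excursion of a one-dimensional Brownian motion. \emph{S\'eminaire de Probabilit\'es XXIII} (1989).

\bibitem{Rev} P. R\'ev\'esz, \emph{Random Walk in Random and Non-Random Environments}, 2nd ed. World Scientific, 2005.

\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer, 1999.

\bibitem{ST} Z. Shi and B. T\'oth, Favourite sites of simple random walk. \emph{Period. Math. Hungar.} 41 (2000).

\bibitem{SZi} Z. Shi and O. Zindy, A weakness in strong localization for Sinai's walk. \emph{Ann. Probab.} 35 (2007).

\bibitem{Sinai} Ya.~G. Sinai, The limiting behavior of a one-dimensional random walk in a random medium. \emph{Theory Probab. Appl.} 27 (1982).

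\bibitem{Sol} F. Solomon, Random walks in a random environment. \emph{Ann. Probab.} 3 (1975).

\bibitem{SZ} A.-S. Sznitman and M. Zerner, A law of large numbers for random walks in random environment. \emph{Ann. Probab.} 27 (1999).

\bibitem{Toth} B. T\'oth, No more than three favorite sites for simple random walk. \emph{Ann. Probab.} 29 (2001).

\end{thebibliography}

\end{document}
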